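\documentclass{amsart}

\newtheorem{Thm}{Theorem}
\newtheorem{MThm}[Thm]{Main Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Heegaard complexity and anchored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Johnson's theorem that the dual distance and the
pants distance of a Heegaard splitting, normalized by the genus, converge under
stabilization to invariants of the 3--manifold. The manifold may have
boundary. Each invariant is identified in advance as a minimum over paths of
pants decompositions that keep a reducing loop fixed.
\end{abstract}

\maketitle

\section{Introduction}

Hempel's distance~\cite{Hempel} measures a Heegaard splitting by means of the
curve complex, and it is destroyed by stabilization. Johnson~\cite{Johnson}
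found that the analogous distances in the dual curve complex and the pants
complex survive. His main theorem \cite[Theorem~17]{Johnson} says that, once
the genus is subtracted, each of them converges under stabilization to an
invariant of the manifold.

The longest step in Johnson's proof carries an arbitrary path of pants
decompositions over to a stabilized surface. The new handles must be moved
aside whenever they obstruct the path, and the extra moves must be counted
\cite[Lemma~15]{Johnson}. This estimate is used to show that the sequence is
eventually monotone. A lower bound comes from three lemmas on non-separating
loops and a count of non-separating spheres
\cite[Lemmas~4--6 and~8]{Johnson}. Zupan~\cite{Zupan},
Islambouli~\cite{Islambouli}, and Mondal, Pongtanapaisan and Vo~\cite{MPV} have
adapted Johnson's approach to bridge splittings, trisections and cut systems,
respectively.

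We will show that arbitrary paths never need to be carried over. Call a path
\emph{anchored} if it keeps a reducing loop fixed. Among all anchored paths,
for all splittings of the manifold, choose one for which length minus genus is
least. This path can be stabilized beside its fixed loop, where nothing is
obstructed. In high genus it cannot be beaten, because a shorter path would
have too few moves to avoid being anchored itself. This gives convergence and
invariance together, along with a formula for the limit. The minimum exists
because a path of length $d$ in genus $g$ yields a presentation of the
fundamental group with $g$ generators and at most $d$ relators. That
observation replaces the study of non-separating loops and spheres.

Two ideas are taken from \cite[Lemma~16]{Johnson}: a short path fixes a loop,
and one can stabilize beside a fixed loop. For closed manifolds the second is
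also isolated in \cite[Lemma~6.1]{Zupan}. Our Lemma~\ref{countlem}, which
accounts for the boundary, is a numerical form of \cite[Lemma~3]{Johnson}. All
three are proved below. Like Johnson, we quote the Reidemeister--Singer theorem
and the connectivity of the pants complex. We use the latter for surfaces with
one boundary circle, only to see that a single anchored path exists, and we
need no information about its length.

Section~\ref{defsect} recalls the definitions and the quoted theorems, and
Section~\ref{disksect} counts the disks in a maximal collection. Anchored paths
are introduced in Section~\ref{distsect}. The theorem is proved in
Section~\ref{stabsect}, and Section~\ref{questsect} poses a question.

\section{Definitions}
\label{defsect}

Let $S$ be a compact, connected, orientable surface with $\chi(S)<0$. A
\emph{pants decomposition} of $S$ is a set of disjoint simple loops, taken up
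to isotopy, that cuts $S$ into pairs of pants. If $S$ has genus $g$ and $p$
boundary circles, it consists of $3g-3+p$ loops.

The pants decompositions are the vertices of two graphs. In the \emph{dual
curve complex} $C^*(S)$, an edge replaces one loop by another and keeps the
rest. The replacement takes place in a one-holed torus or a four-holed sphere.
The \emph{pants complex} $C^P(S)$ retains only the edges for which the old and
new loops meet once in the first case, or twice in the second. The graph
$C^P(S)$ is connected, whether or not $S$ has boundary. This is due to Hatcher
and Thurston~\cite{HT}; see \cite{Hatcher} or \cite{HLS} for a proof in this
generality.

A \emph{compression body} $H$ is a handlebody, possibly a ball, or a connected
orientable manifold obtained from $F\times[0,1]$ by attaching 1--handles to
$F\times\{1\}$, where $F$ is a closed surface without sphere components. We
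write $\partial_-H=F\times\{0\}$, which is empty for a handlebody, and
$\partial_+H=\partial H\setminus\partial_-H$. A properly embedded disk is
\emph{essential} if its boundary is an essential loop in $\partial_+H$. A
compression body with no essential disk is a ball or a product. Compression
bodies are irreducible, and cutting one along essential disks yields
compression bodies \cite[Remark~3.1.3]{SSS}.

Fix a compact, connected, orientable 3--manifold $M$ with no spheres in its
boundary. Let $b$ be the total genus of $\partial M$. As in~\cite{Johnson}, a
\emph{Heegaard splitting} $(\Sigma,H_1,H_2)$ divides $M$ along
$\Sigma=\partial_+H_1=\partial H_2$ into a compression body $H_1$ with
$\partial_-H_1=\partial M$ and a handlebody $H_2$.

To \emph{stabilize} $\Sigma$ is to add an unknotted handle inside a small ball.
This replaces a disk in $\Sigma$ by a one-holed torus $T$. The loop
$s=\partial T$ bounds disks on both sides of the new surface, and $T$ contains
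loops $m_1,m_2$ that meet once, with $m_j$ bounding a disk in the new $H_j$. Up
to isotopy, the result does not depend on the ball, so repeated stabilization
gives a well-defined splitting $\Sigma_g$ of each genus
$g\ge\operatorname{genus}(\Sigma)$. The Reidemeister--Singer theorem states
that for any two splittings $\Sigma,\Sigma'$ of $M$ as above, $\Sigma_g$ and
$\Sigma'_g$ are isotopic for all large $g$; see
\cite[Sections~3.1 and~7]{Scharlemann}.

We assume from now on that splittings have genus at least two and that $H_1$ is
not a product. Both conditions hold after two stabilizations, so they have no
effect on the limits.

\section{Counting disks}
\label{disksect}

Let $H$ be a compression body, not a product, such that $\Sigma=\partial_+H$
has genus $g\ge2$. Put
\[
  c(H)=3+\sum_F\bigl(3\operatorname{genus}(F)-2\bigr),
\]
where $F$ runs over the components of $\partial_-H$.

\begin{Def}
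A collection $\mathbf D$ of disjoint, pairwise non-parallel, essential disks in
$H$ is \emph{maximal} if it cannot be enlarged. A pants decomposition of
$\Sigma$ \emph{defines} $H$ if it contains $\partial\mathbf D$ for some maximal
collection $\mathbf D$.
\end{Def}

Since $H$ is irreducible, disjoint essential disks are parallel exactly when
their boundaries are. In particular, every collection extends to a maximal one.

\begin{Lem}
\label{countlem}
A maximal collection $\mathbf D$ cuts $H$ into balls and a collar of
$\partial_-H$, and it has exactly $3g-c(H)$ disks.
\end{Lem}

\begin{proof}
Let $W$ be a piece of $H$ cut along $\mathbf D$, and let $X=W\cap\Sigma$. Then
$\partial_+W$ is $X$ capped off by copies of disks of $\mathbf D$, called
\emph{scars}. The loops of $\partial\mathbf D$ are essential and non-parallel,
so $X$ is not a disk or an annulus. By maximality,
\begin{itemize}
\item[$(*)$] a loop in $X$ that bounds a disk in $W$ is trivial or
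boundary-parallel in $X$.
\end{itemize}
Any loop in $\partial_+W$ can be pushed off the scars, so $W$ has no essential
disk. Hence $W$ is a ball or a collar of a component of $\partial_-H$. In
particular $W\ne H$, so $W$ has a scar.

If there is only one scar, then $W$ is a collar, since $X$ is not a disk. If
there are more, a loop encircling exactly two of them bounds a disk in $W$, and
$(*)$ forces $X$ to be a pair of pants. Thus $\partial\mathbf D$ cuts $\Sigma$
into pairs of pants and a one-holed copy of each component $F$ of
$\partial_-H$. Adding $3\operatorname{genus}(F)-2$ loops in each such copy
completes $\partial\mathbf D$ to a pants decomposition, which has $3g-3$ loops.
\end{proof}

\begin{Coro}
\label{countcor}
A pants decomposition defines $H$ if and only if at least $3g-c(H)$ of its
loops bound disks in $H$. For a handlebody, this means all of its loops.
\end{Coro}

\begin{proof}
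Lemma~\ref{countlem} gives necessity. Conversely, $3g-c(H)$ such loops bound
disjoint disks, by an innermost disk argument. These disks extend to a maximal
collection, and by Lemma~\ref{countlem} the extension adds nothing.
\end{proof}

\section{Distance and anchored paths}
\label{distsect}

Let $(\Sigma,H_1,H_2)$ be a splitting of $M$ of genus $g$. The number
$c=c(H_1)$ depends only on $\partial M$. A \emph{path for $\Sigma$} is an edge
path $v_0,\dots,v_d$ in $C^*(\Sigma)$ or $C^P(\Sigma)$ such that $v_0$ defines
$H_1$ and $v_d$ defines $H_2$. The least possible length $d$ is the \emph{dual
distance} $D(\Sigma)$ in the first graph and the \emph{pants distance}
$D^P(\Sigma)$ in the second. The arguments below apply to both graphs, so we
fix one of $C^*$ and $C^P$ and take all paths to be of that kind.

\begin{Def}
The \emph{excess} of a path $v_0,\dots,v_d$ for $\Sigma$ is $d+b-g$. The path
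is \emph{anchored} if some loop that bounds a disk in $H_1$ belongs to every
$v_i$. Such a loop is an \emph{anchor}.
\end{Def}

An anchor belongs to $v_d$, so it bounds a disk in $H_2$ as well.

\begin{Lem}
\label{lowerlem}
Every path for $\Sigma$ has excess at least $b-\beta$, where $\beta$ is the
first Betti number of $M$.
\end{Lem}

\begin{proof}
Let $\mathbf D$ be a maximal collection for $H_1$ with
$\partial\mathbf D\subset v_0$. By Lemma~\ref{countlem}, $M$ is obtained from
$H_2$ by attaching 2--handles along $\partial\mathbf D$ and then adding balls
and a collar. So $\pi_1(M)$ is the free group $\pi_1(H_2)$ of rank $g$, modulo
the loops of $\partial\mathbf D$. All but at most $d$ of these loops belong to
$v_d$, and those that do are already trivial in $\pi_1(H_2)$. Thus $\pi_1(M)$
has a presentation with $g$ generators and at most $d$ relators. Abelianizing
gives $\beta\ge g-d$.
\end{proof}

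\begin{Lem}
\label{existlem}
Some splitting of $M$ has an anchored path.
\end{Lem}

\begin{proof}
In a stabilized splitting, the essential loop $s$ bounds a disk in each $H_j$.
Extend this disk to a maximal collection, and extend the boundary of the
collection to a pants decomposition. We obtain vertices defining $H_1$ and
$H_2$, both containing $s$. The two surfaces into which $s$ cuts $\Sigma$ have
connected pants complexes, so we can pass from the first vertex to the second
by moves on one side of $s$ and then on the other. This path lies in
$C^P(\Sigma)\subset C^*(\Sigma)$ and has $s$ as an anchor.
\end{proof}

\section{Stabilization}
\label{stabsect}

Johnson's complexities are
\[
  A_g(\Sigma)=D(\Sigma_g)+b-g
  \qquad\text{and}\qquad
  A^P_g(\Sigma)=D^P(\Sigma_g)+b-g .
\]
Each is the least excess of a path for $\Sigma_g$ in the corresponding graph.

\begin{Lem}
\label{stablem}
If $\Sigma$ has an anchored path, then every stabilization of $\Sigma$ has an
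anchored path with the same excess.
\end{Lem}

\begin{proof}
It suffices to stabilize once. Let $v_0,\dots,v_d$ be a path with anchor $l$.
Represent the loops of all the $v_i$ by geodesics in a hyperbolic metric, and
let $N$ be an annular neighborhood of $l$ that misses all the other loops.
Write $\partial N=l'\cup l''$. Stabilize in a small ball centered at a point of
$l$, with $s,m_1,m_2$ as in Section~\ref{defsect}, and set
\begin{align*}
  v'_i&=(v_i\setminus\{l\})\cup\{l',l'',s,m_1\}\qquad(0\le i\le d),\\
  v'_{d+1}&=(v_d\setminus\{l\})\cup\{l',l'',s,m_2\}.
\end{align*}
The loops $s$ and $m_j$ cut the stabilized annulus into two pairs of pants, and
nothing has changed outside $N$. So the $v'_i$ are pants decompositions, and
the first $d$ steps are the original moves. The last step exchanges two loops
meeting once, which is an edge in either graph.

If the ball is small enough, it misses the disks bounded by $l'$, $l''$ and the
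other disk-bounding loops of $v_0\setminus\{l\}$ and $v_d\setminus\{l\}$. Hence
$v'_0$ has at least three more loops bounding disks on the $H_1$ side than
$v_0$ has, and every loop of $v'_{d+1}$ bounds a disk on the $H_2$ side. By
Corollary~\ref{countcor}, we have a path for the stabilized splitting. It is
anchored by $s$, and its length and the genus have each grown by one.
\end{proof}

\begin{MThm}
\label{mainthm}
As $g\to\infty$, the sequences $A_g(\Sigma)$ and $A^P_g(\Sigma)$ converge to
integers $A(M)$ and $A^P(M)$ that are the same for all Heegaard splittings
$\Sigma$ of $M$. These integers are the least excess of an anchored path in
$C^*$ and in $C^P$, respectively, taken over all splittings of $M$.
\end{MThm}

\begin{proof}
By Lemmas~\ref{lowerlem} and~\ref{existlem}, the anchored paths for all
splittings of $M$ have a least excess $a$. Let it be attained by a path for
$\Sigma'$, and let $\Sigma$ be any splitting. For all large $g$, the
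Reidemeister--Singer theorem makes $\Sigma_g$ a stabilization of $\Sigma'$. (If
$M$ is closed and the isotopy exchanges the sides, reverse the path.) By
Lemma~\ref{stablem}, a shortest path for $\Sigma_g$ then has excess at most
$a$.

Such a path has at most $g+a-b$ edges, each of which removes one loop. Its
first vertex has at least $3g-c$ loops that bound disks in $H_1$. Once $g$ is
so large that $3g-c>g+a-b$, one of these loops is never removed. The path is
then anchored, so its excess is at least $a$. Therefore the least excess of a
path for $\Sigma_g$ equals $a$ for all large $g$.
\end{proof}

\section{A question}
\label{questsect}

\begin{Qu}
If $\Sigma$ is reducible, is some shortest path for $\Sigma$ anchored?
\end{Qu}

The proof of Theorem~\ref{mainthm} shows that every shortest path is anchored
after enough stabilizations. By Lemma~\ref{stablem}, a positive answer would
mean that the sequences $A_g(\Sigma)$ and $A^P_g(\Sigma)$ can increase only at
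the first stabilization.

\end{document}
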